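\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite}
\newcommand{\Trn}{\mathsf{T}}
\newcommand{\Hrm}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ent}{\mathsf{h}}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A Short Proof of the Optimum DoF Region of the Overloaded MISO BC with Heterogeneous CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A base station in a cellular Internet of Things (IoT) network has fewer antennas than users, and it knows some channels much better than others. Mao, Piovano and Clerckx modelled this situation by an overloaded Multiple-Input Single-Output (MISO) Broadcast Channel (BC) whose Channel State Information at the Transmitter (CSIT) is partial for some users and statistical for the rest. They determined its Degrees-of-Freedom (DoF) region by combining an induction over the facets of the region with the aligned image sets bound of Davoodi and Jafar. In this paper, we give a short proof of their theorem that uses neither. We first show that each point of the region is reached by an explicit rate-splitting allocation, whose feasibility is one of the inequalities defining the region. We then prove the converse directly on the complex Gaussian channel. A single potential, computed from the distances between codewords, bounds the output entropy of every user from above and, up to the CSIT quality of that user, from below. The two bounds follow from Gibbs' and Jensen's inequalities, and the outer bound follows by telescoping.
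\end{abstract}

\section{Introduction}\label{sec:intro}
Cellular Internet of Things (IoT) networks place two kinds of receivers in one downlink. A few high-end terminals report their channels with limited accuracy, while many simple devices report nothing. The overloaded Multiple-Input Single-Output (MISO) Broadcast Channel (BC) with heterogeneous Channel State Information at the Transmitter (CSIT) is a basic model of such a downlink. Mao, Piovano and Clerckx \cite[Theorem 1]{mao}, following the conference paper \cite{asilomar}, characterized its Degrees-of-Freedom (DoF) region and showed that it is attained by Power Partitioning Rate-Splitting Multiple Access (PP--RSMA). The region is easy to state, but both halves of its proof rest on substantial earlier work.

On the achievability side, the basic tool is the superposition of a common stream on zero-forced private streams \cite{yang}. Piovano and Clerckx \cite{piovano} proved that it attains the DoF region of the underloaded channel, by describing every facet of the region and inducting on the number of users. The proof in \cite{mao} quotes this result and adds a second induction over facets. Joudeh and Clerckx \cite{fm} reproved the underloaded result and found that one power level suffices for all private streams. Their argument, however, requires an inductive Fourier--Motzkin elimination.

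The main difficulty lies in the converse. Lapidoth, Shamai and Wigger \cite{lsw} conjectured that the sum DoF collapses to one under finite precision CSIT. Davoodi and Jafar \cite{ais} settled the conjecture and extended the bound to partial CSIT. They transform the channel into a canonical form, replace it by a deterministic channel with integer inputs and outputs, and estimate the expected size of the sets of codewords whose images align at a receiver. The converses in \cite{mao,asilomar,piovano,fm} quote this theorem, and its extension in \cite{parallel} goes through the same steps. We are not aware of an earlier proof that avoids them.

In this work, we compare each output entropy with one quantity that does not depend on the user. The idea comes from Kaufman's potential-theoretic proof of Marstrand's projection theorem \cite{kaufman}, and our kernel is a variant of the one that defines dimension profiles \cite{falconerhowroyd,falconer}. The lower bound adapts the standard Jensen bound on the entropy of a Gaussian mixture \cite{huber,kolchinsky}. The upper bound uses an auxiliary output density, as in duality bounds on capacity \cite{lapidothmoser}. The closest earlier argument is that of \cite{ais}. Our estimates \eqref{eq:mass} and \eqref{eq:collision} are smooth counterparts of its harmonic sum and its pairwise alignment probability, and we use the same chain of Fano inequalities.

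\textit{Contributions:} The theorem and the transmission scheme are due to \cite{mao,asilomar}. Our contribution is the proof, which has two parts.
\begin{enumerate}
\item We prove the converse from scratch by means of one two-sided entropy estimate (Lemma \ref{lem:potential}). There is no canonical form, no quantization and no counting of aligned sets. Complex and unbounded fading is treated directly.
\item We achieve an arbitrary point of the region with the power levels that \cite{mao} uses for symmetric points. The verification takes one inequality, with no induction over facets or elimination of variables.
\end{enumerate}
Beyond textbook inequalities, the only result we quote is the random coding theorem for Gaussian codebooks, stated in Section \ref{sec:rsma}.

\textit{Organization:} Section \ref{sec:model} sets up the model and Section \ref{sec:rsma} recalls PP--RSMA. Section \ref{sec:dof} computes the DoF of its streams and states the theorem, which is proved in Appendix I. Section \ref{sec:conclusion} contains closing remarks.

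\textit{Notations:} Logarithms are natural, $\ent(\cdot)$ is differential entropy, $(a)^+=\max\{a,0\}$, and $\|\cdot\|$ is the Euclidean or spectral norm. In any dimension $m$, $\phi(\mathbf{z})=\pi^{-m}e^{-\|\mathbf{z}\|^2}$ is the density of $\mathcal{CN}(\mathbf{0},\mathbf{I})$. For a nonnegative random variable $U$ that depends on $P$, we write $U\preceq P^a$ if $\Pr\{U>P^{a+\epsilon}\}\to0$ as $P\to\infty$ for every $\epsilon>0$. Such exponents add under products, and the largest prevails in a finite sum. By Markov's inequality, $\E\{U\}=\mathcal{O}(P^a)$ implies $U\preceq P^a$.

\section{System Model}\label{sec:model}
We adopt the model of \cite{mao}. A Base Station (BS) with $M$ antennas transmits to $K>M$ single-antenna users, indexed by $\mathcal{K}=\{1,\ldots,K\}$. In channel use $t\in\{1,\ldots,T\}$, user $k$ observes
\begin{equation}
y_k(t)=\mathbf{h}_k^{\Hrm}(t)\mathbf{x}(t)+n_k(t),
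\end{equation}
where $\mathbf{h}_k(t),\mathbf{x}(t)\in\mathbb{C}^M$ and the noise $n_k(t)\sim\mathcal{CN}(0,1)$ is i.i.d.\ over $t$. Every codeword satisfies $\frac1T\sum_t\|\mathbf{x}(t)\|^2\le P$, and we take $P>1$.

\subsection{Channel State Information at the Transmitter}
The BS holds an estimate $\widehat{\mathbf{H}}(t)=[\widehat{\mathbf{h}}_1(t)\cdots\widehat{\mathbf{h}}_K(t)]$ of the matrix $\mathbf{H}(t)=[\mathbf{h}_1(t)\cdots\mathbf{h}_K(t)]$, whereas the users know both matrices. The pairs $(\mathbf{H}(t),\widehat{\mathbf{H}}(t))$ are i.i.d.\ over $t$ and independent of the noise. We omit $t$ when a single channel use is concerned. The estimation error of user $k$ has quality $\alpha_k$, that is,
\begin{equation}\label{eq:csit}
\mathbf{h}_k=\widehat{\mathbf{h}}_k+P^{-\alpha_k/2}\mathbf{e}_k,\qquad
\E\{\|\mathbf{h}_k\|^2\}\le G,\qquad \E\{\|\mathbf{e}_k\|^2\}\le G,
\end{equation}
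for a constant $G$. The channel law is continuous and may depend on $P$. We denote by $f_k(\cdot\mid\widehat{\mathbf{H}})$ the conditional density of the normalized error $\mathbf{e}_k$.

\subsection{Heterogeneous CSIT and Non-Degeneracy}
Fix $\alpha\in[0,1]$. The \emph{$\alpha$-users} $\mathcal{K}_\alpha=\{1,\ldots,M\}$ have $\alpha_k=\alpha$. The \emph{$0$-users} $\mathcal{K}_0=\{M+1,\ldots,K\}$ have $\alpha_k=0$ and $\widehat{\mathbf{h}}_k=\mathbf{0}$.

The theorem of \cite{mao} implicitly requires the channel to be non-degenerate, since its converse invokes \cite{ais}. Some condition of this kind is unavoidable, as Section \ref{sec:role} shows. With $\mathbf{H}_\alpha=[\mathbf{h}_1\cdots\mathbf{h}_M]$ and $\mathbf{u}=[1\;0\cdots0]^{\Trn}$, we assume only the following, for all $k\in\mathcal{K}$.
\begin{itemize}
\item \textbf{(A1)} The error is not concentrated below its nominal scale: $f_k(\mathbf{e}_k\mid\widehat{\mathbf{H}})\preceq1$.
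\item \textbf{(A2)} The channel is not nearly singular: $\|\mathbf{H}_\alpha^{-1}\|\preceq1$ and $|\mathbf{h}_k^{\Hrm}\mathbf{u}|^{-1}\preceq1$.
\end{itemize}
The converse uses (A1) and achievability uses (A2). Both follow from the conditions of \cite{ais} in the form customary for the error model \eqref{eq:csit}, namely bounded densities, with channel coefficients and determinants bounded away from zero and infinity \cite{fm,parallel}. They are also satisfied more widely. Condition (A1) holds if $\mathbf{e}_k$ is independent of $\widehat{\mathbf{H}}$ with any fixed density, bounded or not, and (A2) holds if $\mathbf{H}$ has any fixed density. In particular, the Rayleigh fading model of \cite[Section VII]{mao} is covered.

\subsection{Messages, Codewords, Rates and DoF}
The messages $W_1,\ldots,W_K$ are uniform, mutually independent, and independent of the channels, estimates and noise. The codeword $\{\mathbf{x}(t)\}$ is a function of the messages and of the whole sequence $\{\widehat{\mathbf{H}}(t)\}$. A tuple $(d_1,\ldots,d_K)$ is achievable if there are rates $\overline{R}_k(P)$, jointly attainable with vanishing error probability as $T\to\infty$, such that $\overline{R}_k(P)/\log P\to d_k$ as $P\to\infty$. The closure of the set of achievable tuples is the DoF region $\mathcal{D}$.

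\section{Rate-Splitting Multiple Access}\label{sec:rsma}
The PP--RSMA scheme of \cite{mao} transmits
\begin{equation}
\mathbf{x}=\mathbf{p}_0s_0+\mathbf{p}_cs_c+\sum_{k\in\mathcal{K}_\alpha}\mathbf{p}_ks_k,
\end{equation}
where the streams come from independent i.i.d.\ $\mathcal{CN}(0,1)$ codebooks and the precoders are functions of $\widehat{\mathbf{H}}$. The messages of the $0$-users are multiplexed in time on $s_0$. Each $\alpha$-user $k$ has one part of its message carried by the private stream $s_k$ and the remainder by the common stream $s_c$.

A $0$-user decodes only its own segment of $s_0$. An $\alpha$-user $k$ successively decodes and cancels $s_0$, $s_c$ and $s_k$. Treating undecoded streams as noise gives the signal-to-interference-plus-noise ratios
\begin{equation}\label{eq:sinr}
\gamma_{0,k}=\frac{|\mathbf{h}_k^{\Hrm}\mathbf{p}_0|^2}{|\mathbf{h}_k^{\Hrm}\mathbf{p}_c|^2+J_k},\qquad
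\gamma_{c,k}=\frac{|\mathbf{h}_k^{\Hrm}\mathbf{p}_c|^2}{J_k},\qquad
\gamma_{p,k}=\frac{|\mathbf{h}_k^{\Hrm}\mathbf{p}_k|^2}{J_k-|\mathbf{h}_k^{\Hrm}\mathbf{p}_k|^2},
\end{equation}
where $J_k=1+\sum_{j\in\mathcal{K}_\alpha}|\mathbf{h}_k^{\Hrm}\mathbf{p}_j|^2$. By the random coding theorem for fading channels with successive decoding \cite{elgamalkim}, communication is reliable if the rate of each stream is below $\E\{\log(1+\gamma)\}$ for the corresponding ratio $\gamma$ of every user that decodes it.\footnote{We will have $\E\{\|\mathbf{x}\|^2\}<P$. By the law of large numbers, the per-codeword power constraint then fails with vanishing probability, and in that event the BS sends zero.} The rate of $s_0$ can be divided arbitrarily among the $0$-users, and that of $s_c$ among the $\alpha$-users.

\section{DoF Analysis}\label{sec:dof}

\subsection{Achievable DoF}
Let $\mathbf{v}_k$ be a unit vector orthogonal to the $M-1$ estimates $\widehat{\mathbf{h}}_j$, $j\in\mathcal{K}_\alpha\setminus\{k\}$. For $\beta\in[0,1]$, set $\tau=\min\{\alpha,\beta\}$ and
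\begin{equation}\label{eq:precoders}
\mathbf{p}_0=\sqrt{\frac{P}{M+3}}\,\mathbf{u},\qquad
\mathbf{p}_c=\sqrt{\frac{P^\beta}{M+3}}\,\mathbf{u},\qquad
\mathbf{p}_k=\sqrt{\frac{P^\tau}{M+3}}\,\mathbf{v}_k .
\end{equation}
The total power is less than $P$. These are the power levels of \cite[Section IV-A]{mao}. We include the routine computation of their DoF for completeness.

\begin{proposition}\label{prop:streams}
With the precoders \eqref{eq:precoders}, the streams $s_0$, $s_c$ and $s_k$, $k\in\mathcal{K}_\alpha$, simultaneously support $1-\beta$, $\beta-\tau$ and $\tau$ DoF, respectively.
\end{proposition}

\begin{proof}
If $\gamma^{-1}\preceq P^{-a}$, then $\gamma\ge P^{a-\epsilon}$ with probability tending to one for each $\epsilon>0$, so $\E\{\log(1+\gamma)\}\ge(a-o(1))\log P$. Since $\|\mathbf{h}_k\|^2\preceq1$, we have $J_k\preceq P^\tau$ and $|\mathbf{h}_k^{\Hrm}\mathbf{p}_c|^2\preceq P^\beta$. Hence (A2) gives $\gamma_{0,k}^{-1}\preceq P^{\beta-1}$ and $\gamma_{c,k}^{-1}\preceq P^{\tau-\beta}$.

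For the private streams we may assume $\tau>0$, so that $\alpha>0$. For distinct $j,k\in\mathcal{K}_\alpha$, zero-forcing gives $|\mathbf{h}_j^{\Hrm}\mathbf{v}_k|^2\le P^{-\alpha}\|\mathbf{e}_j\|^2\preceq P^{-\alpha}$. As $\tau\le\alpha$, the denominator of $\gamma_{p,k}$ is $\preceq1$. Moreover,
\begin{equation*}
|\mathbf{h}_k^{\Hrm}\mathbf{v}_k|^2
=\|\mathbf{H}_\alpha^{\Hrm}\mathbf{v}_k\|^2-\sum_{j\in\mathcal{K}_\alpha\setminus\{k\}}|\mathbf{h}_j^{\Hrm}\mathbf{v}_k|^2
\ge\|\mathbf{H}_\alpha^{-1}\|^{-2}-P^{-\alpha}\sum_{j\in\mathcal{K}_\alpha}\|\mathbf{e}_j\|^2 .
\end{equation*}
Together with (A2) and $\alpha>0$, this yields $|\mathbf{h}_k^{\Hrm}\mathbf{v}_k|^{-2}\preceq1$. Therefore $\gamma_{p,k}^{-1}\preceq P^{-\tau}$.
\end{proof}

\subsection{Optimum DoF Region}
\begin{theo}[{\cite[Theorem 1]{mao}}]\label{theo:main}
In the model of Section \ref{sec:model}, $\mathcal{D}$ consists exactly of the tuples with $d_k\ge0$ for all $k\in\mathcal{K}$ and
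\begin{equation}\label{eq:region}
\sum_{k\in\mathcal{S}}d_k+\sum_{k\in\mathcal{K}_0}d_k\le1+(|\mathcal{S}|-1)\alpha
\qquad\text{for every nonempty }\mathcal{S}\subseteq\mathcal{K}_\alpha .
\end{equation}
Each of these tuples is achieved by PP--RSMA.
\end{theo}

The complete proof is in Appendix I. For achievability, we read $\beta$ off the target tuple and apply Proposition \ref{prop:streams}. For the converse, we attach to the code a potential $\Phi$, based on a kernel that decays as the inverse square of the distance between two inputs. Two features of this kernel matter. Its integral over a disc in the complex plane grows only logarithmically, so no single-antenna output has entropy much above $\Phi$. It also describes, up to a factor $P^{\alpha_k}$, how likely two inputs are to collide at user $k$, so the output entropy of that user is not much below $\Phi-\alpha_k\log P$.

\subsection{The Role of Non-Degeneracy}\label{sec:role}
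Continuity and the error variance alone do not imply \eqref{eq:region}. Let $M\ge2$, $0<\alpha<1$ and $P$ be large. Give the $\alpha$-users estimates $\widehat{\mathbf{h}}_k\sim\mathcal{CN}(\mathbf{0},(1-P^{-\alpha})\mathbf{I})$ and errors $\sqrt{V}\mathbf{g}_k$ with $\mathbf{g}_k\sim\mathcal{CN}(\mathbf{0},\mathbf{I})$, where $V$ and all these Gaussian vectors are independent. Let $V=1/P$ with probability $1-1/\log P$, and otherwise let $V$ be the constant for which $\E\{V\}=P^{-\alpha}$. This law is continuous and has normalized error variance $P^{-\alpha}$. Yet the squared error is $\preceq P^{-1}$, so zero-forcing at full power achieves $d_1=\cdots=d_M=1$, which violates \eqref{eq:region}. Condition (A1) excludes such cases, in which the variance understates the CSIT quality.

\section{Conclusion}\label{sec:conclusion}
We have given a self-contained proof of the DoF region of the overloaded MISO BC with heterogeneous CSIT. The PP--RSMA allocation for any point of the region is explicit, and the inequalities of the region are exactly what makes it feasible. The converse rests on one potential that controls the output entropies of all users at once. It works on the original channel and needs neither bounded fading nor independence across users.

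\section*{Appendix I\\Proof of Theorem \ref{theo:main}}

\textit{Achievability:} Let a nonnegative tuple satisfy \eqref{eq:region}, and put
\begin{equation*}
\beta=1-\sum_{k\in\mathcal{K}_0}d_k,\qquad\tau=\min\{\alpha,\beta\}.
\end{equation*}
The singletons $\mathcal{S}=\{k\}$ give $0\le d_k\le\beta\le1$ for all $k\in\mathcal{K}_\alpha$. By Proposition \ref{prop:streams}, the stream $s_0$ delivers the $1-\beta$ DoF of the $0$-users. Let each $\alpha$-user $k$ take $\min\{d_k,\tau\}$ DoF from $s_k$ and $(d_k-\tau)^+$ DoF from $s_c$. We only need to check that the common parts fit, i.e.,
\begin{equation}\label{eq:fit}
\sum_{k\in\mathcal{S}}(d_k-\tau)\le\beta-\tau,\qquad\text{where }\mathcal{S}=\{k\in\mathcal{K}_\alpha: d_k>\tau\}.
\end{equation}
This is clear if $\mathcal{S}$ is empty. Otherwise $\tau<d_k\le\beta$ for some $k$, so $\tau=\alpha$, and \eqref{eq:fit} is precisely inequality \eqref{eq:region} for the set $\mathcal{S}$.

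\medskip
\textit{Converse:} Fix $P$ and a code of length $T$. Write $\mathbf{y}_k=\{y_k(t)\}$ for the output sequence of user $k$, $\mathcal{H}=\{\mathbf{H}(t),\widehat{\mathbf{H}}(t)\}$ for all the channel states, and $W_{\mathcal{A}}=(W_k)_{k\in\mathcal{A}}$ for $\mathcal{A}\subseteq\mathcal{K}$.

Given $\mathcal{A}$, keep $W_{\mathcal{A}}$ and the channel estimates, redraw the other messages independently of everything else, and call the resulting codeword $\{\mathbf{x}'(t)\}$. Conditioned on $(W_{\mathcal{A}},\mathcal{H})$, it has the same law as $\{\mathbf{x}(t)\}$. Let $\E'$ be the finite average over the redrawn messages, with all other variables held fixed. Put $\boldsymbol{\Delta}(t)=\mathbf{x}(t)-\mathbf{x}'(t)$, and define the kernel (for vectors or scalars) and the potential by
\begin{equation}
\kappa(\mathbf{z})=\frac{1}{1+\|\mathbf{z}\|^2}+\frac1P,\qquad
\Phi(\mathcal{A})=-\frac1T\,\E\Big\{\log\E'\prod_{t=1}^T\kappa(\boldsymbol{\Delta}(t))\Big\}.
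\end{equation}
Since $1/P\le\kappa\le2$, the potential is finite and $\Phi(\mathcal{A})\le\log P$.

\begin{lemma}\label{lem:potential}
There is $\delta=o(\log P)$, independent of $T$ and of the code, such that for all $\mathcal{A}\subseteq\mathcal{K}$ and $k\in\mathcal{K}$,
\begin{equation}
\Phi(\mathcal{A})-\alpha_k\log P-\delta\;\le\;\frac1T\,\ent(\mathbf{y}_k\mid W_{\mathcal{A}},\mathcal{H})\;\le\;\Phi(\mathcal{A})+\delta .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$, except in $\alpha_k$, and set
\begin{equation*}
z(t)=y(t)-\mathbf{h}^{\Hrm}(t)\mathbf{x}'(t)=\mathbf{h}^{\Hrm}(t)\boldsymbol{\Delta}(t)+n(t).
\end{equation*}

\emph{Upper bound.} For every $c\in\mathbb{C}$,
\begin{equation}\label{eq:mass}
\int_{\mathbb{C}}\kappa(y-c)\,e^{-|y|/\sqrt P}\,\mathrm{d}y
\le\int_{|z|^2\le P}\frac{\mathrm{d}z}{1+|z|^2}+\frac2P\int_{\mathbb{C}}e^{-|y|/\sqrt P}\,\mathrm{d}y
=\pi\log(1+P)+4\pi\triangleq L .
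\end{equation}
Hence the function
\begin{equation*}
q(\mathbf{y})=L^{-T}\,\E'\prod_t\kappa\big(y(t)-\mathbf{h}^{\Hrm}(t)\mathbf{x}'(t)\big)\,e^{-|y(t)|/\sqrt P},
\end{equation*}
which is determined by $(W_{\mathcal{A}},\mathcal{H})$, has integral at most one over $\mathbb{C}^T$. By Gibbs' inequality, $\ent(\mathbf{y}\mid W_{\mathcal{A}},\mathcal{H})\le-\E\{\log q(\mathbf{y})\}$.

Let $g=1+\|\mathbf{h}\|^2+|n|^2$. The Cauchy--Schwarz inequality gives $1+|z|^2\le g\,(1+\|\boldsymbol{\Delta}\|^2)$, and so $\kappa(z)\ge\kappa(\boldsymbol{\Delta})/g$. Neither $g(t)$ nor $y(t)$ involves the redrawn messages, so their factors come out of $\E'$ and
\begin{equation*}
\frac1T\,\ent(\mathbf{y}\mid W_{\mathcal{A}},\mathcal{H})
\le\Phi(\mathcal{A})+\log L+\E\{\log g\}+\frac1T\sum_t\frac{\E\{|y(t)|\}}{\sqrt P}.
\end{equation*}
Here $\E\{\log g\}\le\log(G+2)$. The last term is at most $G+2$, because $|y|/\sqrt P\le\|\mathbf{h}\|^2+\|\mathbf{x}\|^2/P+|n|$. The excess over $\Phi(\mathcal{A})$ is thus at most $\log\log P+\mathcal{O}(1)$.

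\emph{Lower bound.} The conditional density of $\mathbf{y}$ given $(W_{\mathcal{A}},\mathcal{H})$, evaluated at $\mathbf{y}$, is $\E'\prod_t\phi(z(t))$. We reduce to Gaussian estimation errors by means of the weight\footnote{If $\mathbf{e}\sim\mathcal{CN}(\mathbf{0},\mathbf{I})$ independently of $\widehat{\mathbf{H}}$, the weight is constant and can be ignored. In general, $\E\{\log w\}$ is finite because $w\ge1/P$ and $\E\{w\}\le2$.}
\begin{equation*}
w=\frac{\phi(\mathbf{e})}{f(\mathbf{e}\mid\widehat{\mathbf{H}})}+\frac1P .
\end{equation*}
Let $\overline{\E}$ be the conditional expectation given all messages, original and redrawn, and all channel estimates. Under this conditioning the vectors $\boldsymbol{\Delta}(t)$ are fixed, and the pairs $(\mathbf{e}(t),n(t))$ are independent over $t$. We claim that in each channel use
\begin{equation}\label{eq:collision}
\overline{\E}\{w\,\phi(z)\}\le\frac{1}{1+P^{-\alpha_k}\|\boldsymbol{\Delta}\|^2}+\frac1P\le P^{\alpha_k}\kappa(\boldsymbol{\Delta}).
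\end{equation}
The second term of $w$ contributes at most $1/P$, since $\phi\le1$. The first term contributes at most the mean of $\phi(z)$ computed with $\mathbf{e}\sim\mathcal{CN}(\mathbf{0},\mathbf{I})$. In that case, for fixed $n$, we have $z\sim\mathcal{CN}(\mu,v)$ with $\mu=\widehat{\mathbf{h}}^{\Hrm}\boldsymbol{\Delta}+n$ and $v=P^{-\alpha_k}\|\boldsymbol{\Delta}\|^2$. The mean of $\phi(z)$ is then $e^{-|\mu|^2/(1+v)}/(\pi(1+v))\le1/(1+v)$, which proves \eqref{eq:collision}.

The weights do not involve the redrawn messages. Jensen's inequality for $\overline{\E}$, independence over $t$ and \eqref{eq:collision} therefore give
\begin{align*}
T\,\E\{\log w\}-\ent(\mathbf{y}\mid W_{\mathcal{A}},\mathcal{H})
&=\E\Big\{\log\E'\prod_t w(t)\phi(z(t))\Big\}\\
&\le\E\Big\{\log\E'\prod_t\overline{\E}\{w(t)\phi(z(t))\}\Big\}
\le T\alpha_k\log P-T\,\Phi(\mathcal{A}).
\end{align*}
It remains to bound the cost of the weight. We have both $-\log w\le\log P$ and $-\log w\le\log f(\mathbf{e}\mid\widehat{\mathbf{H}})+\|\mathbf{e}\|^2+M\log\pi$. Hence, for every $\epsilon>0$,
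\begin{equation*}
-\E\{\log w\}\le\big(\Pr\{f(\mathbf{e}\mid\widehat{\mathbf{H}})>P^\epsilon\}+\epsilon\big)\log P+G+M\log\pi .
\end{equation*}
By (A1), $-\E\{\log w\}\le o(\log P)$, and this quantity depends only on the channel law.
\end{proof}

We now deduce \eqref{eq:region}. Take a nonempty $\mathcal{S}\subseteq\mathcal{K}_\alpha$ and list the users of $\mathcal{S}\cup\mathcal{K}_0$ as $k_1,\ldots,k_m$, with $k_m\in\mathcal{S}$. Let $\mathcal{A}_i=\{k_1,\ldots,k_i\}$ and $\mathcal{A}_0=\emptyset$. For a sequence of codes with vanishing error probability, Fano's inequality and the independence of the messages give
\begin{equation*}
\overline{R}_{k_i}\le\frac1T\,\ent(\mathbf{y}_{k_i}\mid W_{\mathcal{A}_{i-1}},\mathcal{H})-\frac1T\,\ent(\mathbf{y}_{k_i}\mid W_{\mathcal{A}_i},\mathcal{H})+\epsilon_T,
\end{equation*}
where $\epsilon_T\to0$ as $T\to\infty$. For $i<m$, we apply Lemma \ref{lem:potential} to both entropies. For $i=m$, we apply it to the first and discard the second, which is at least the noise entropy $T\log(\pi e)>0$. Thus
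\begin{align*}
\overline{R}_{k_i}&\le\Phi(\mathcal{A}_{i-1})-\Phi(\mathcal{A}_i)+\alpha_{k_i}\log P+2\delta+\epsilon_T,\qquad i<m,\\
\overline{R}_{k_m}&\le\Phi(\mathcal{A}_{m-1})+\delta+\epsilon_T .
\end{align*}
In the sum of these inequalities, the potentials telescope to $\Phi(\emptyset)\le\log P$, and $\sum_{i<m}\alpha_{k_i}=(|\mathcal{S}|-1)\alpha$. Letting $T\to\infty$, we obtain
\begin{equation*}
\sum_{k\in\mathcal{S}\cup\mathcal{K}_0}\overline{R}_k\le\big(1+(|\mathcal{S}|-1)\alpha\big)\log P+2K\delta .
\end{equation*}
Dividing by $\log P$ and letting $P\to\infty$ proves \eqref{eq:region} for every achievable tuple, and hence on the closure $\mathcal{D}$. \qed

\end{document}
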